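\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\wra{\rightharpoonup}
\def\intr{\int_{\R^N}}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title[Ground states for a modified Schr\"odinger equation]
{A short proof of the existence of ground states for a modified
nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ruiz and Siciliano on positive
ground states of
$$-\Delta u+V(x)u-\tfrac12 u\Delta u^2=|u|^{p-1}u,\qquad x\in\R^N,\ N\ge3,$$
under their hypotheses on $V$ and for all $1<p<\frac{3N+2}{N-2}$. We keep
their constraint, but show directly that any nonzero weak limit of a
minimizing sequence solves the equation. No splitting of the sequence,
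problem at infinity or deformation argument is then needed.
\end{abstract}

\maketitle

\section{Introduction}

The quasilinear Schr\"odinger equation
$$i\Phi_t-\Delta\Phi+W(x)\Phi-\tfrac12\Phi\,\Delta|\Phi|^2=|\Phi|^{p-1}\Phi,
\qquad x\in\R^N,\ N\ge3,$$
occurs in models of superfluid films and of self-trapped electrons on a
lattice; references can be found in \cite{RS}. Its standing waves
$\Phi=e^{-i\omega t}u(x)$, with $u$ real, correspond to solutions of
\begin{equation}\label{Eq}
-\Delta u+V(x)u-\tfrac12u\Delta u^2=|u|^{p-1}u,
\end{equation}
where $V=W+\omega$. The associated energy is $I=E-D$, with
$$E(u)=\frac12\intr\Big((1+u^2)|\nabla u|^2+Vu^2\Big),\qquad
D(u)=\frac1{p+1}\intr|u|^{p+1}.$$
We consider it on the set $X=\{u\in H^1(\R^N):u^2\in H^1(\R^N)\}$, which is
not a linear space. A function $u\in X$ is a (weak) \emph{solution} of
\eqref{Eq} if
\begin{equation}\label{weak}
\langle I'(u),\psi\rangle:=\intr\Big((1+u^2)\nabla u\cdot\nabla\psi
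+\big(u|\nabla u|^2+Vu-|u|^{p-1}u\big)\psi\Big)
\end{equation}
vanishes for every $\psi\in C_0^\infty(\R^N)$.

The early variational results \cite{PSW,LW} solve \eqref{Eq} with a Lagrange
multiplier. A change of unknown \cite{LWW,CJ} and the Nehari method
\cite{LWW2} remove the multiplier, but require $p\ge3$ when $V$ is not
constant. The whole subcritical range was reached by Ruiz and Siciliano.

\begin{theorem}[{\cite[Theorem 1.1]{RS}}]\label{main}
Let $N\ge3$ and $1<p<\frac{3N+2}{N-2}$. Suppose that $V\in C^1(\R^N)$ and
that
\begin{enumerate}
\item[(V1)] $0<V_0\le V(x)\le V_\infty:=\lim_{|y|\to\infty}V(y)<\infty$ for
all $x$;
\item[(V2)] $x\cdot\nabla V(x)$ is bounded;
\item[(V3)] for each $x$, the function
$g_x(s):=s^{\frac{N+2}{N+p+1}}V(s^{\frac1{N+p+1}}x)$ is concave on
$(0,\infty)$.
\end{enumerate}
Then \eqref{Eq} has a positive solution $u\in X$ which is a ground state:
$I(u)\le I(\tilde u)$ for every nonzero solution $\tilde u\in X$.
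\end{theorem}

The proof in \cite{RS} minimizes $I$ on a set $M$ defined by a Pohozaev
identity. Most of the work goes into the compactness of a minimizing
sequence, which is cut into two pieces that are rescaled and estimated
separately. A deformation of a path then shows that the minimizer is a
solution. The same scheme is applied to systems in \cite{CZ}.

Later work has mainly aimed at other hypotheses. For semilinear equations,
Tang and Chen \cite{TC} obtain a minimizer on a Pohozaev constraint from a
Brezis--Lieb splitting and the problem at infinity, and conclude by a
deformation and degree argument. Ground states of the quasilinear equation
with general nonlinearities are found in \cite{CT,CRTZ}. Under a different
condition on $V$, Liu and Zhao \cite{LZ} find positive solutions by the
monotonicity trick and a decomposition of Palais--Smale sequences.

Our purpose is a simpler proof of Theorem \ref{main}. We reverse the order
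of \cite{RS}: the weak limit is first shown to be a solution, and only
afterwards to be a minimizer. There are two observations.

First, perturb a term $u_n$ of a minimizing sequence by $\e\psi_n$. By
concavity, returning to $M$ costs only $O(\e^2)$ in energy, uniformly in
$n$, and so $\langle I'(u_n),\psi_n\rangle\to0$. For
$\psi_n=\phi/\sqrt{1+u_n^2}$ the terms quadratic in $\nabla u_n$ cancel, and
weak convergence suffices to pass to the limit. The limit is a solution,
hence lies on $M$ if it is nonzero, and it is then a minimizer by lower
semicontinuity.

Second, a minimizing sequence which tends weakly to zero only feels the
largest value $V_\infty$ of the potential. It can therefore be translated at
no cost in the limit, and this produces one with a nonzero weak limit.

Thus we never split the sequence or prove that it converges strongly. We do
not use the problem at infinity, Ekeland's principle or any deformation. Nor
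do we need the $L^\infty$ estimate and the quasilinear regularity theory
quoted in \cite{RS}.

Several ingredients are borrowed. The scaling, the set $M$, the concavity
and the bounds of Proposition \ref{bounds} come from \cite{RS}, where
$V\le V_\infty$ is also used to undo a translation, once compactness is
known. Inequalities akin to those of Lemma \ref{fiber} appear in
\cite[Lemma 2.2]{TC}. The idea of perturbing a minimizing sequence locally
and passing to the weak limit goes back at least to Brezis and Lieb
\cite{BL}, for autonomous semilinear systems. The function $G$ below is the
change of unknown of \cite{LWW,CJ}, which \cite{RS} avoids; we use it to
rewrite the equation, but minimize in the original unknown.

Section 2 collects the facts about solutions and reduces Theorem \ref{main}
to Theorems \ref{teoA} and \ref{teoB}. These are proved in Section 3.

\section{Preliminaries and statement of the results}

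The hypotheses of Theorem \ref{main} are in force from now on, and $c,C$
denote positive constants. Besides the Sobolev and Rellich theorems and the
strong maximum principle, we quote two classical facts.

\begin{enumerate}
\item[(L)] (Lions \cite[Lemma I.1]{L}.) If $u_n$ is bounded in $H^1(\R^N)$
and $\sup_{y}\int_{B_1(y)}u_n^2\to0$, then $u_n\to0$ in $L^q(\R^N)$ for
$2<q<\frac{2N}{N-2}$.
\item[(R)] (Semilinear regularity; see \cite[Appendix B]{S}.) Let
$F\in C^1(\R^N\times\R)$ satisfy $|F(x,t)|\le C(1+|t|^r)$ with
$0<r<\frac{N+2}{N-2}$. Then every weak solution $v\in H^1(\R^N)$ of
$-\Delta v=F(x,v)$ is of class $C^2$.
\end{enumerate}

For $u\in X$ we have $\int u^2\le CE(u)$ and, by the Sobolev inequality for
$u^2$, $\int|u|^{4N/(N-2)}\le CE(u)^{N/(N-2)}$. So a bound on $E(u)$ bounds
$u$ in $L^q$ for $2\le q\le\frac{4N}{N-2}$, and both $u$ and $u^2$ in $H^1$.
As $2<p+1<\frac{4N}{N-2}$, H\"older's inequality also gives
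\begin{equation}\label{sob}
D(u)\le CE(u)^\beta\qquad\text{for some }\beta>1.
\end{equation}

Put $\kappa=N+p+1$, $\alpha=N/\kappa$ and $\theta=(N+2)/\kappa$, so that
$0<\alpha<\theta<1$. For $s>0$ let $T_su(x)=s^{1/\kappa}u(s^{-1/\kappa}x)$.
Then $T_sT_{s'}=T_{ss'}$, $D(T_su)=sD(u)$, and
\begin{equation}\label{f}
f_u(s):=I(T_su)=\frac12\intr\Big(s^\alpha|\nabla u|^2
+s^\theta u^2|\nabla u|^2+g_x(s)u^2\Big)-sD(u).
\end{equation}
By (V1) and (V2) this is a $C^1$ function of $s$. We set
$$J(u):=f_u'(1)=\frac12\intr\Big(\alpha|\nabla u|^2+\theta u^2|\nabla u|^2
+g_x'(1)u^2\Big)-D(u),$$
where $g_x'(1)=\theta V(x)+\kappa^{-1}x\cdot\nabla V(x)$ is bounded, and
$$M=\{u\in X\setminus\{0\}:J(u)=0\},\qquad m=\inf_MI.$$
A \emph{minimizing sequence} is a sequence $u_n\in M$ with $I(u_n)\to m$.

Next we rewrite the equation. Let
$$G(t)=\int_0^t\sqrt{1+\tau^2}\,d\tau,\qquad
h(x,t)=\frac{(|t|^{p-1}-V(x))\,t}{\sqrt{1+t^2}}.$$
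Then $G$ is a smooth odd diffeomorphism of $\R$, $h$ is $C^1$, and
\begin{equation}\label{Gh}
\max\{|t|,t^2/2\}\le|G(t)|\le|t|+t^2/2,\qquad
|h(x,t)|\le V_\infty+|t|^{p-1}.
\end{equation}
For $u\in X$ write $w=\sqrt{1+u^2}$. Since $\nabla G(u)=w\nabla u$, a bound
on $E(u)$ also bounds $G(u)$ in $H^1$. If $\phi\in C_0^\infty(\R^N)$ and
$\psi=\phi/w$, then $w\nabla\psi=\nabla\phi-\phi u\nabla u/w^2$. Hence
\begin{equation}\label{psi}
|\psi|\le|\phi|,\qquad w|\nabla\psi|\le|\nabla\phi|+|\phi||\nabla u|.
\end{equation}
So the integral \eqref{weak} makes sense for this $\psi$. Its two terms
containing $|\nabla u|^2$ cancel, and
\begin{equation}\label{cancel}
\langle I'(u),\phi/w\rangle
=\intr\Big(\nabla G(u)\cdot\nabla\phi-h(x,u)\phi\Big).
\end{equation}

The following lemma is essentially known; the identity $J(u)=0$ is a case of
that of Pucci and Serrin \cite{PS}. We include a proof so that all solutions
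in the sense of \eqref{weak} are covered, with no boundedness or sign
assumed.

\begin{lemma}\label{sol}
A function $u\in X$ is a solution of \eqref{Eq} if and only if
\begin{equation}\label{semi}
-\Delta G(u)=h(x,u)\quad\text{in the sense of distributions.}
\end{equation}
Every nonzero solution is of class $C^2$ and belongs to $M$. If it is
nonnegative, it is positive.
\end{lemma}

\begin{proof}
Let $u$ be a solution, $\psi=\phi/w$ as above, and $\psi_j=\rho_j*\psi$,
where $\rho_j(y)=j^N\rho(jy)$ is a standard mollifier. We use a commutator
estimate of Friedrichs type. Since $w\psi=\phi$,
$$w(x)\nabla\psi_j(x)=(\rho_j*\nabla\phi)(x)
+\intr\big(w(x)-w(x-y)\big)\psi(x-y)\nabla\rho_j(y)\,dy.$$
Here $\|w-w(\cdot-y)\|_2\le|y|\,\|\nabla u\|_2$, $\psi$ is bounded, and
$\int|y||\nabla\rho_j|$ does not depend on $j$. Thus $w\nabla\psi_j$ is
bounded in $L^2$. It tends to $w\nabla\psi$ a.e., hence weakly in $L^2$.
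Also $\psi_j\to\psi$ a.e.\ and boundedly, with supports in a fixed ball.
Therefore
$\langle I'(u),\psi\rangle=\lim_j\langle I'(u),\psi_j\rangle=0$, which by
\eqref{cancel} is \eqref{semi}.

Conversely, assume \eqref{semi} and put $v=G(u)$. By \eqref{Gh}, (R) applies
to $F(x,t)=h(x,G^{-1}(t))$ with $r=\frac{p-1}2<\frac{N+2}{N-2}$. So $v$ and
$u$ are $C^2$. As $w\Delta v=\Delta u+\frac12u\Delta u^2$, equation
\eqref{Eq} holds classically, and so weakly. If $u\ge0$ and $u\not\equiv0$,
then $-\Delta v\ge-V_\infty u\ge-V_\infty v$, and $u>0$ by the strong
maximum principle.

It remains to show that $J(u)=0$. Write the equation as $\dive P=b$, where
$P=w^2\nabla u$ and $b=u|\nabla u|^2+Vu-|u|^{p-1}u$, and let
$$e=\tfrac12w^2|\nabla u|^2+\tfrac12Vu^2-\tfrac1{p+1}|u|^{p+1},\qquad
Z=e\,x+(u-x\cdot\nabla u)P.$$
From $\nabla e=(\nabla^2u)P+b\nabla u+\frac12u^2\nabla V$ and
$\nabla(u-x\cdot\nabla u)=-(\nabla^2u)x$ we get
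$$\dive Z=Ne+\tfrac12(x\cdot\nabla V)u^2+ub.$$
The right side is integrable, with integral $\kappa J(u)$. Moreover
$|Z|/(1+|x|)\in L^1$, because $e\in L^1$ and $wu,\,w\nabla u\in L^2$. Test
with $\chi(x/R)$, where $\chi\in C_0^\infty(\R^N)$ equals $1$ on $B_1$, and
let $R\to\infty$:
\[\kappa|J(u)|\le C\lim_{R\to\infty}\int_{|x|\ge R}\frac{|Z|}{1+|x|}=0.
\qedhere\]
\end{proof}

The two observations of the introduction take the following form.

\begin{theorem}\label{teoA}
There is a minimizing sequence of nonnegative functions which converges
weakly in $H^1(\R^N)$ to a nonzero limit.
\end{theorem}

\begin{theorem}\label{teoB}
If a minimizing sequence converges weakly in $H^1(\R^N)$ to $u\ne0$, then
$u\in X$, $u$ is a solution of \eqref{Eq}, and $I(u)=m$.
\end{theorem}

Together they give a nonzero solution $u\ge0$ with $I(u)=m$. By Lemma
\ref{sol}, $u$ is positive, and every nonzero solution lies in $M$ and so
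has energy at least $m$. This is Theorem \ref{main}.

\section{Proofs of the main results}

We begin by estimating the cost of moving a function to $M$.

\begin{lemma}\label{fiber}
For $u\in X\setminus\{0\}$, the function $f_u$ has a unique maximum point
$\sigma=\sigma(u)>0$. Moreover $T_\sigma u\in M$ and
\begin{equation}\label{cost}
m\le I(u)+(\sigma-1)J(u),\qquad
\frac\alpha2\|\nabla u\|_2^2\;|1-\sigma^{\alpha-1}|\le|J(u)|.
\end{equation}
If $u\in M$, then $\sigma=1$ and $I(u)=\max f_u>0$.
\end{lemma}

\begin{proof}
By \eqref{f} and (V3), $f_u(s)=as^\alpha+k(s)$, with
$a=\frac12\|\nabla u\|_2^2>0$ and $k$ concave. So $f_u$ is strictly concave.
It tends to $0$ as $s\to0$, is positive for small $s$, and tends to
$-\infty$ as $s\to\infty$. Hence it has a unique maximum point $\sigma$, and
$J(T_\sigma u)=\sigma f_u'(\sigma)=0$. By concavity,
$m\le f_u(\sigma)\le f_u(1)+(\sigma-1)f_u'(1)$, which is the first
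inequality. For the second, write
$$J(u)=f_u'(1)-f_u'(\sigma)
=a\alpha(1-\sigma^{\alpha-1})+\big(k'(1)-k'(\sigma)\big).$$
The two terms on the right are both nonnegative if $\sigma\ge1$, and both
nonpositive if $\sigma\le1$. The last assertion follows from the second
inequality.
\end{proof}

\begin{prop}\label{bounds}
There is $c>0$ such that $I(u)\ge cE(u)$ and $D(u)\ge c$ for all $u\in M$.
In particular, $E$ is bounded along every minimizing sequence.
\end{prop}

\begin{proof}
Let $u\in M$ and $\lambda=V_0/V_\infty\le1$. By Lemma \ref{fiber} we have
$D(u)<E(u)$ and, for all $s>0$,
$$E(u)-D(u)=I(u)\ge f_u(s)\ge\lambda\min\{s^\alpha,s^\theta\}E(u)-sD(u).$$
Taking $s<1$ with $\lambda s^\theta=2s$ gives $I(u)\ge sE(u)$. Taking $s>1$
with $\lambda s^\alpha=2$ gives $E(u)\le(s-1)D(u)$. By \eqref{sob}, the
latter implies $0<D(u)\le CD(u)^\beta$, so $D(u)\ge c$.
\end{proof}

\subsection{Proof of Theorem \ref{teoA}}

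Let $u_n$ be a minimizing sequence. Replacing $u_n$ by $|u_n|$ changes
neither $I$ nor $J$, so we may assume $u_n\ge0$. A subsequence converges
weakly in $H^1$, and we are done unless its limit is zero. Assume therefore
that $u_n\wra0$, so that $u_n\to0$ in $L^2_{loc}$.

\medskip
\noindent{\bf Step 1:} Translation and return to $M$.

If $\sup_y\int_{B_1(y)}u_n^2\to0$, then (L) and interpolation with the
bounds in $L^2$ and $L^{4N/(N-2)}$ give $D(u_n)\to0$, against Proposition
\ref{bounds}. So, along a subsequence, there are translates
$z_n=u_n(\cdot+y_n)$ with $\int_{B_1}z_n^2\ge\delta>0$. Put
$$s_n=\sigma(z_n),\qquad t_n=s_n^{1/\kappa},\qquad
\tilde u_n=T_{s_n}z_n\in M.$$
By Proposition \ref{bounds} and \eqref{f},
$$c\le D(\tilde u_n)=s_nD(u_n)\le Cs_n,\qquad
0<I(\tilde u_n)\le C(s_n^\alpha+s_n^\theta)-cs_n.$$
Hence $s_n$ and $t_n$ stay in a compact subset of $(0,\infty)$.

\medskip
\noindent{\bf Step 2:} The sequence $\tilde u_n$ has the required properties.

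In \eqref{f}, only the term containing $V$ is affected by a translation.
Since $f_{u_n}(s_n)\le I(u_n)$ and $V\le V_\infty$,
\begin{align*}
I(\tilde u_n)&=f_{u_n}(s_n)+\frac{s_n^\theta}2\intr
\big(V(t_n(x-y_n))-V(t_nx)\big)u_n^2\\
&\le I(u_n)+C\intr\big(V_\infty-V(t_nx)\big)u_n^2 .
\end{align*}
The weight in the last integral is bounded and tends to $0$ as
$|x|\to\infty$, uniformly in $n$. As $u_n$ is bounded in $L^2$ and tends to
$0$ in $L^2_{loc}$, the integral tends to $0$. So $\tilde u_n\ge0$ is a
minimizing sequence, and a subsequence converges weakly in $H^1$. By
Rellich's theorem the limit is nonzero, because $t_n$ is bounded and
$\int_{B_{t_n}}\tilde u_n^2=s_n^\theta\int_{B_1}z_n^2\ge c\delta$. \qed

\subsection{Proof of Theorem \ref{teoB}}

Let $u_n\wra u\ne0$ be a minimizing sequence. Passing to a subsequence,
$u_n\to u$ a.e. Since $E(u_n)$ is bounded, $u_n^2\wra u^2$ and
$G(u_n)\wra G(u)$ in $H^1$; in particular $u\in X$. Fix
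$\phi\in C_0^\infty(\R^N)$ and, for $|\e|\le1$, set
$$\psi_n=\frac{\phi}{\sqrt{1+u_n^2}},\qquad
\ell_n=\langle I'(u_n),\psi_n\rangle,\qquad z=z_{n,\e}=u_n+\e\psi_n .$$

\medskip
\noindent{\bf Step 1:} We have $z\in X$ and, uniformly in $n$,
\begin{equation}\label{taylor}
I(z)=I(u_n)+\e\ell_n+O(\e^2),\qquad J(z)=O(\e).
\end{equation}

Indeed, by \eqref{psi} the functions $z$, $\nabla z$ and
$$z\nabla z=u_n\nabla u_n+\e(\psi_n\nabla u_n+u_n\nabla\psi_n)
+\e^2\psi_n\nabla\psi_n$$
are polynomials in $\e$ whose coefficients are bounded in $L^2$. Apart from
$D(z)$, the terms of $I(z)$ and $J(z)$ are integrals of their squares with
bounded weights, hence polynomials in $\e$ with bounded coefficients. The
first two $\e$-derivatives of $D(z)$ are $\int|z|^{p-1}z\psi_n$ and
$p\int|z|^{p-1}\psi_n^2$, which are bounded by H\"older's inequality. As
$J(u_n)=0$, Taylor's formula gives \eqref{taylor}.

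\medskip
\noindent{\bf Step 2:} The limit $u$ is a solution.

Since $\liminf\|\nabla u_n\|_2\ge\|\nabla u\|_2>0$, there are $n_0$ and
$\e_0>0$ such that $\|\nabla z\|_2\ge\frac12\|\nabla u\|_2$ for $n\ge n_0$
and $|\e|\le\e_0$. The second inequality in \eqref{cost} then gives
$\sigma(z)^{\alpha-1}=1+O(\e)$. After reducing $\e_0$, we get
$\sigma(z)=1+O(\e)$, uniformly in $n\ge n_0$. The first inequality in
\eqref{cost} and \eqref{taylor} now yield
\begin{equation}\label{key}
m\le I(u_n)+\e\ell_n+C\e^2\qquad\text{for }n\ge n_0,\ |\e|\le\e_0 .
\end{equation}
By \eqref{Gh}, $h(x,u_n)$ is bounded in $L_{loc}^{(p+1)/(p-1)}$. It tends to
$h(x,u)$ a.e., hence in $L^1_{loc}$. So \eqref{cancel} shows that
$$\ell_n\to\ell:=\intr\Big(\nabla G(u)\cdot\nabla\phi-h(x,u)\phi\Big).$$
Letting $n\to\infty$ in \eqref{key}, we find $0\le\e\ell+C\e^2$ for all
small $\e$ of either sign. Thus $\ell=0$. As $\phi$ was arbitrary,
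\eqref{semi} holds. By Lemma \ref{sol}, $u$ is a solution and $u\in M$.

\medskip
\noindent{\bf Step 3:} $I(u)=m$.

The term $D$ cancels in $I-J$:
$$(I-J)(u)=\frac12\intr\Big((1-\alpha)|\nabla u|^2
+\frac{1-\theta}4|\nabla u^2|^2+\big(g_x(1)-g_x'(1)\big)u^2\Big).$$
By (V3), $0\le g_x(s)\le g_x(1)+(s-1)g_x'(1)$, and letting $s\to0$ gives
$g_x(1)-g_x'(1)\ge0$. All three weights are therefore nonnegative. Using
$u\in M$, weak lower semicontinuity and $J(u_n)=0$, we conclude that
$$m\le I(u)=(I-J)(u)\le\liminf_{n\to\infty}(I-J)(u_n)=m.$$
This proves Theorem \ref{teoB}, and with it Theorem \ref{main}. \qed

\end{document}
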